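\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Rectifiable Jordan curves which bound no least soap film of finite topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Douglas and Rad\'o, every rectifiable Jordan curve bounds a disk of least area, when area is counted with multiplicity. For soap films one minimizes the Hausdorff measure of the image instead. We show that the theorem is then false in $\R^3$, even for continuous maps. In particular, Plateau's problem with sliding boundary conditions has no solution for a certain initial set, which is the image of a flat disk under a biLipschitz homeomorphism of $\R^3$ that is smooth away from one point. We also construct a single rectifiable Jordan curve for which the infimum is not attained in any finite topological type.
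\end{abstract}

\section{Introduction}

In \cite{David:2012,David:2018}, Guy David formulated Plateau's problem as follows. One is given a boundary $\Gamma$ and a compact initial set $E_0$, and one minimizes $\H^2(\varphi_1(E_0))$ over all continuous families of maps $\varphi_t:E_0\to\R^n$, $0\le t\le1$, with $\varphi_0={\rm id}$ and $\varphi_t(E_0\cap\Gamma)\subset\Gamma$. It is customary, but optional, to require that $\varphi_1$ be Lipschitz. When $E_0$ is a disk bounded by $\Gamma$, this is the problem of Douglas \cite{Douglas} and Rad\'o \cite{Rado} with one change: sheets which coincide are counted once. This change is what allows the singularities seen in soap films.

Minimizing sequences are known to converge in measure, along a subsequence, to a sliding minimal set; see De Lellis, Ghiraldin and Maggi \cite{DGM} and Labourie \cite{Labourie}. The question, raised in \cite{David:2012,DGM}, is whether this set can be completed by a null set to a deformation of $E_0$. The positive answers rest on boundary regularity. Fang \cite{Fang:2015} proved H\"older regularity along a $C^1$ surface in $\R^3$ and deduced the existence of minimizers for singular homology. He later obtained sliding minimizers in $C^{1,\alpha}$ domains \cite{Fang:2016}. For curves, David and Labourie \cite{DL} proved existence when $\Gamma$ is $C^{1,\alpha}$ and has good access to the complement of its convex hull.

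The classical problem needs no such regularity. Lytchak and Stadler \cite{LS} have recently shown that every closed Lipschitz curve even bounds a Lipschitz disk of least parametrized area. Moreover, the general theory of sliding minimal sets \cite{David:2019} is set up for biLipschitz images of polyhedral boundaries. So one may hope for a general existence theorem, at least for disks in $\R^3$. In this paper we show that there is none.

\begin{definition}
A \emph{finite topological type} is a finite connected simplicial complex $X$, of any dimension, together with a piecewise linear embedding $\beta:S^1\to X$ which is zero in $H_1(X;\mathbb Z)$. Its \emph{genus} is the least $g\ge0$ such that $\beta$ is a product of $g$ commutators in $\pi_1(X)$.

Given a Lipschitz loop $\gamma:S^1\to\R^3$, we denote by $\mathscr C(X,\gamma)$ the class of continuous maps $f:X\to\R^3$ with $f\circ\beta=\gamma$, and by $\mathscr L(X,\gamma)$ the class of those which are Lipschitz. A \emph{minimizer} in one of these classes is an element for which $\H^2(f(X))$ is least.
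\end{definition}

For example, $X$ can be a disk, or an orientable surface of genus $g$ with boundary $\beta$, or a polyhedral film with triple junctions. The infimum is always finite, since $X$ can be mapped into a cone over $\gamma$. Our main results are the following.

\begin{theorem}\label{thm:A}
For each $g\ge0$ there is a biLipschitz homeomorphism $H$ of $\R^3$, which is a $C^\infty$ diffeomorphism away from one point, such that the restriction $\gamma$ of $H$ to the unit circle has the following property. If $X$ has genus at most $g$, then neither $\mathscr C(X,\gamma)$ nor $\mathscr L(X,\gamma)$ contains a minimizer.
\end{theorem}

\begin{theorem}\label{thm:B}
There is an injective Lipschitz loop $\gamma:S^1\to\R^3$ such that, for every finite topological type $X$, neither $\mathscr C(X,\gamma)$ nor $\mathscr L(X,\gamma)$ contains a minimizer.
\end{theorem}

By orthogonal projection, the same curves work in $\R^n$ for all $n\ge3$. The consequences for the sliding problem and for singular homology are drawn in Section~\ref{se:last}. Our curves are not $C^1$, and we do not address the question of \cite{DL} whether the access condition can be removed for smooth curves.

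The closest earlier example is due to Fleming \cite{Fleming}. He constructed a rectifiable Jordan curve for which least area cannot be reached with finite genus. There the loss of compactness comes from letting the topology vary. Here the topology is fixed, and the loss comes from the fact that a map may cover the same face many times at no cost.

To exploit this, we stack smaller and smaller punctured tori $T_n$, in such a way that the boundary $c_{n+1}$ of the hole of $T_n$ is a longitude of $T_{n+1}$. Then $c_{n+1}$ is the commutator of $c_n$ with a meridian, much as in a grope \cite{Cannon}. Once $c_n$ has been filled, $c_{n+1}$ can be filled for free, by using the filling of $c_n$ twice. We wind the curve so densely along the tori that every competitor pays for almost all of their area. We then prove, one scale after another, that a minimizer never spends area on closing a hole. But a continuous map has to close one eventually. No regularity theory is used.

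\medskip
Throughout the proofs one of the two classes is fixed. In the Lipschitz case, homotopies and fundamental groups of subsets of $\R^3$ are formed with Lipschitz maps, except in Lemma~\ref{le:nontrivial}. For polyhedra this makes no difference, and van Kampen's theorem holds with its usual proof. Homology is always singular homology with integer coefficients. Since $X\times[0,1]$ has a Lipschitz retraction onto $(X\times\{0\})\cup(\beta(S^1)\times[0,1])$, we have the following comparison principle.
\begin{equation}\label{eq:compare}
\parbox{0.85\textwidth}{\emph{If $f$ is a minimizer, $f':X\to W$ is continuous (respectively Lipschitz), and $f'\circ\beta$ is freely homotopic to $\gamma$ in $W$, then $\H^2(f(X))\le\H^2(W)$.}}
\end{equation}
The letter $C$ denotes absolute constants. We write $[x,y]=xyx^{-1}y^{-1}$.

\section{A chain of punctured tori}\label{se:chain}

We denote by $z$ the third coordinate in $\R^3$ and call it the height. Put
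\[
\lambda=\tfrac16,\qquad \sigma(x)=\lambda x+\left(\tfrac14,\tfrac14,1\right),\qquad p=\left(\tfrac3{10},\tfrac3{10},\tfrac65\right),
\]
so that $p$ is the fixed point of $\sigma$. Let $D_0=[0,3]^2\times\{0\}$ and $D_n=\sigma^n(D_0)$. The square $D_n$ lies at a height $z_n$, and $z_{n+1}=z_n+\lambda^n$. The boundary of the square frame $\left([0,3]^2\setminus(1,2)^2\right)\times[0,1]$ is a torus, whose top face contains $D_1=[\frac14,\frac34]^2\times\{1\}$. Let $T_0$ be this torus with the relative interior of $D_1$ removed, and set
\[
T_n=\sigma^n(T_0),\qquad B_n=\{p\}\cup\bigcup_{j\ge n}T_j,\qquad B=D_0\cup B_0 .
\]
Then $\H^2(B)<\infty$. The sets $T_n$ and $T_{n+1}$ meet exactly along $\partial D_{n+1}$, and nonconsecutive tori are disjoint.

Let $q_0=(\frac32,0,0)$. Let $c_0$ be the loop $\partial D_0$, and let $m_0$ be the boundary of the square $\{\frac32\}\times[0,1]^2$, both based at $q_0$. We write $q_n,c_n,m_n$ for their images under $\sigma^n$, and use subscripts in the same way for other paths. The punctured torus $T_0$ deformation retracts onto $c_0\cup m_0$. Orienting $m_0$ suitably, we can find a path $a_0$ in $T_0$ from $q_0$ to $q_1$, made of edges of the grid of mesh $\frac14$, such that
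\begin{equation}\label{eq:commutator}
a_nc_{n+1}a_n^{-1}\simeq[c_n,m_n]\quad\text{in }T_n .
\end{equation}

We define a retraction $\rho_n:B_n\to c_n$ in two steps. First we map $B_{n+1}$ into $D_{n+1}$ by a continuous map which is the identity on $c_{n+1}$ and is constant on $B_{n+2}$. Then we retract the torus $T_n\cup D_{n+1}$ onto $c_n$, sending $m_n$ to $q_n$. We extend $\rho_n$ by the identity to the rest of $B$.

Next we describe the loop which our curves will follow. It depends on a small number $\delta$ with $1/\delta\in4\mathbb N$ and on a large integer $N$; both will be absolute constants. It also depends on $g$, through the word
\[
u(x,y)=(xy)^My^{-M},\qquad M=4g+5 .
\]
Note that $u(1,y)=1$ and $u(x,1)=x^M$.

Cut $T_0\cup D_0$ into grid squares $Q$ of side $\delta$. Let $Q'$ be the concentric open square of side $\delta-4\delta^2$. The \emph{box} $V_Q$ is the product of $Q'$ with the interval $(-\delta^2,\delta^2)$ in the normal direction. We also call boxes the sets $\sigma^j(V_Q)$ with $Q\subset T_0$ and $j\ge1$, and we denote by $V$ the union of all boxes. The boxes are pairwise disjoint, and each of them meets $B$ only in its middle square.

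Orient each $Q$, cut the closure of $Q'$ into $N^2$ equal tiles $Q_1,\dots,Q_{N^2}$, and put
\[
\ell_Q=\prod_{i=1}^{N^2}b_{Q,i}\,(\partial Q_i)^i\,b_{Q,i}^{-1}.
\]
Here $b_{Q,i}$ is a polygonal path from $q_0$ to $\partial Q_i$, lying in $T_0$ if $Q\subset T_0$, and in $D_0$ otherwise. Let
\[
\ell_0=u(c_0,m_0)\prod_{Q\subset T_0}\ell_Q,\qquad \ell_*=\prod_{Q\not\subset T_0}\ell_Q .
\]
Thus $\ell_n\simeq u(c_n,m_n)$ in $T_n$, and $\ell_*$ is null-homotopic in $D_0$. Finally, let $\tau_n$ be the loop which goes from $q_n$ to $p$ along $\ell_na_n\ell_{n+1}a_{n+1}\cdots$ and returns along $\cdots a_{n+1}^{-1}a_n^{-1}$. It has finite length, and
\[
\tau_n=\ell_na_n\tau_{n+1}a_n^{-1}.
\]
The cone with vertex $p$ over $\tau_k$ has measure tending to $0$ as $k\to\infty$. If $c_n$ is null-homotopic in a set $W\supset B_n$, then by \eqref{eq:commutator} so are all $c_j$ and $\ell_j$ with $j\ge n$. This gives:
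\begin{equation}\label{eq:cheap}
\parbox{0.85\textwidth}{\emph{If $c_n$ is null-homotopic in $W\supset B_n$, then $\tau_n$ is null-homotopic in the union of $W$ and a compact set of arbitrarily small $\H^2$ measure.}}
\end{equation}

To recognize products of commutators, we use a quasimorphism of the kind introduced by Rolli \cite{Rolli}. Consider a free product $G*\langle y_0\rangle*\dots*\langle y_k\rangle$, where $G$ is any group and each $\langle y_j\rangle$ is infinite cyclic. For an element $x$ in normal form, let $\chi(x)$ be the sum of the signs of the exponents $e$, over all its syllables of the form $y_j^e$.

\begin{lemma}\label{le:chi}
We have $|\chi(xx')-\chi(x)-\chi(x')|\le1$ for all $x,x'$, and $|\chi|\le4s$ on products of $s$ commutators. If $x\ne1$ has no syllable in $\langle y_j\rangle$ and $\chi(x)=0$, then
\[
\chi(u(x,y_j))=M-2,\qquad \chi([x,y_j]^e)=0\quad\text{for all }e\ge1 .
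\]
\end{lemma}

\begin{proof}
Clearly $\chi(x^{-1})=-\chi(x)$. When two normal forms are multiplied, a word cancels against its inverse, and then at most two syllables merge. The first operation does not change the sum of the signs, and the second changes it by at most $1$. This proves the first sentence. For the second, note that no syllables cancel or merge in $u(x,y_j)=(xy_j)^{M-1}xy_j^{1-M}$ or in $(xy_jx^{-1}y_j^{-1})^e$.
\end{proof}

\begin{lemma}\label{le:nontrivial}
There is no integer $e$ such that $\tau_nc_n^e$ is null-homologous in $B_n$.
\end{lemma}

\begin{proof}
We may assume that $n=0$. If the statement fails, then $\tau_0c_0^e$ is a product of $s$ commutators in the ordinary fundamental group of $B_0$, for some $s$. We apply $\rho_k$. The group $\pi_1(T_0\cup\dots\cup T_{k-1})$ is free on $x_0,y_0,\dots,y_{k-1}$, where $x_j$ and $y_j$ denote the classes of $c_j$ and $m_j$, moved to $q_0$ along the paths $a_i$. We have $x_{j+1}=[x_j,y_j]$. By induction $x_j\ne1$, $\chi(x_j)=0$, and $x_j$ does not involve $y_j$. Since $\rho_k\circ\tau_k\simeq c_k^M$, the image of our loop is
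\[
u(x_0,y_0)\cdots u(x_{k-1},y_{k-1})\,x_k^M\,x_0^e .
\]
Lemma~\ref{le:chi} gives $4s\ge k(M-2)-(k+1)\ge 2k-1$, which is false for $k$ large.
\end{proof}

\section{Some estimates for the Hausdorff measure}

We shall often use Eilenberg's inequality \cite[2.10.25]{Federer}: if $A$ is a Borel set and $\zeta$ is affine with $|\nabla\zeta|=1$, then $\int^*\H^1(A\cap\{\zeta=t\})\,dt\le C\H^2(A)$.

The first lemma explains why the tiles were given distinct multiplicities.

\begin{lemma}\label{le:box}
For each $\delta$ we can choose $N$ so that the following holds. Let $E$ be compact, and let $\omega$ be a Lipschitz loop in $E$ which is null-homologous in $E$. If $\omega$ coincides in $V_Q$, as a current, with $\sum_i i\,\partial Q_i$, then
\[
\H^2(E\cap V_Q)\ge(1-9\delta)\delta^2 .
\]
\end{lemma}

\begin{proof}
The interior edges of the tiles lie in $E$. Let $\alpha$ be a closed polygon in $V_Q\setminus E$, transverse to $Q$. It has linking number zero with $\omega$. It also has linking number zero with the cycle $\omega-\sum_i i\,\partial Q_i$, which is supported outside the convex set $V_Q$. Hence its intersection number with $\sum_i iQ_i$ vanishes. It follows that there is a locally constant function $\nu:V_Q\setminus(E\cup Q)\to\mathbb Z$ which jumps by $i$ across $Q_i\setminus E$.

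We may assume that $\H^2(E\cap V_Q)\le\delta^2$. Write $V_Q=Q'\times(-\delta^2,\delta^2)$. By Eilenberg's inequality there are $t_-<0<t_+$ such that $E$ meets each square $Q'\times\{t_\pm\}$ in a set of length at most $C$. Let $U_1,U_2,\dots$ be the components of the complement of $E$ in one of these squares, in order of decreasing area. A point belongs to the reduced boundary of at most two of them, so their perimeters have sum at most $C$. The isoperimetric inequality gives $\sum_j|U_j|^{1/2}\le C$, and therefore $\sum_{j>k}|U_j|\le C/k$.

Thus, for $y\in Q'$ outside a set of area $C/k$, the difference $\nu(y,t_+)-\nu(y,t_-)$ takes at most $k^2$ values. This difference equals $i$ if $y\in Q_i$ and the segment $\{y\}\times(-\delta^2,\delta^2)$ misses $E$. So the orthogonal projection of $E\cap V_Q$ covers $Q'$ up to an area $C/k+k^2N^{-2}$. We choose $k$, and then $N$, so that this is less than $\delta^3$. Since $|Q'|\ge(1-8\delta)\delta^2$, the lemma follows.
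\end{proof}

From now on $N$ is given by this lemma. We put $h_n=z_n+\lambda^n/4$. Suppose that a Lipschitz loop $w\tau_n$, with $w\subset\{z\le z_n\}$, is null-homologous in a compact set $E$. Let $h_n\le h\le z_n+3\lambda^n/4$, and let $h'$ be $h_{n+1}$ or $+\infty$. Then
\begin{equation}\label{eq:lower}
\H^2(E\cap V\cap\{h<z\le h'\})\ge\H^2(B\cap\{h<z\le h'\})-C\delta\lambda^{2n}.
\end{equation}
Indeed, Lemma~\ref{le:box} applies, after scaling, to every box contained in the slab. The boxes which are cut by the two planes belong to vertical squares of total area at most $C\delta\lambda^{2n}$.

\begin{lemma}\label{le:rect}
A compact planar set of length less than $L$ is contained in the interior of a finite union of disjoint closed rectangles, with sides parallel to the axes, whose perimeters have sum at most $CL$. Their total area is at most $CL^2$.
\end{lemma}

\begin{proof}
Cover the set by the interiors of finitely many closed squares of total perimeter at most $CL$. Whenever two rectangles meet, replace them by the smallest rectangle containing both. This does not increase the total perimeter.
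\end{proof}

Finally we need a Federer--Fleming projection \cite{FF}. The polyhedra $\sigma^j(T_0\cup D_0)$, $j\in\mathbb Z$, form a locally finite family in $\R^3\setminus\{p\}$. Fix a locally finite $\sigma$-invariant triangulation $\T_0$ of $\R^3\setminus\{p\}$ in which they are subcomplexes. After some barycentric subdivisions, $B\setminus\{p\}$ is a full subcomplex and
\begin{equation}\label{eq:fine}
\diam\Delta\le\dist(\Delta,p)/100\qquad\text{for all }\Delta\in\T_0 .
\end{equation}
Let $\T$ be the barycentric subdivision of $\T_0$, and let $\T^1$ be its $1$-skeleton. There are finitely many simplices up to powers of $\sigma$, so $\diam\Delta\ge C^{-1}\dist(\Delta,p)$ for the $3$-simplices of $\T$.

Let $O$ be the union of the closed simplices of $\T$ which meet $B$. There is a retraction $r:O\to B$ such that $r(x)$ lies in every simplex of $\T_0$ containing $x$: one discards the barycentric coordinates of the vertices outside $B$ and normalizes. For $\delta$ small, $V$ is contained in the interior of $O$.

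\begin{lemma}\label{le:FF}
There is an absolute constant $\kappa_0>0$ with the following property. Let $P$ be a subcomplex of $\T$, and let $K$ be relatively closed in $\R^3\setminus\{p\}$. Suppose that $\H^2(K\cap\Delta)\le\kappa_0(\diam\Delta)^2$ for every $3$-simplex $\Delta\not\subset P$. Then there is a continuous map $\pi:K\to P\cup\T^1$, equal to the identity on $K\cap P$, such that $\pi(x)$ lies in every simplex containing $x$.
\end{lemma}

\begin{proof}
Let $\Delta\not\subset P$ be a $3$-simplex, and let $y\notin K$ lie in the ball concentric with its inscribed ball and of half the radius. The radial projection from $y$ onto $\partial\Delta$ maps $K\cap\Delta$ to a set of measure at most
\[
C\int_{K\cap\Delta}\frac{(\diam\Delta)^2}{|x-y|^2}\,d\H^2(x).
\]
Averaging in $y$, we find a center for which this is at most $C\H^2(K\cap\Delta)$. We apply such a projection in every $\Delta\not\subset P$. A $2$-simplex not in $P$ is a face of two $3$-simplices, neither of which is in $P$. If $\kappa_0$ is small, it has an interior point outside the image, and we project radially from this point onto its edges.
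\end{proof}

\section{Nonexistence of minimizers I}

\begin{definition}\label{def:adapted}
A Lipschitz loop $\gamma$ is \emph{adapted} to $B$ if, for every $n\ge0$, there is a compact set $R_n$ in which $\gamma$ is freely Lipschitz homotopic to a loop $w_n\tau_n$ with $w_n\subset\{z\le z_n\}$, and
\[
\H^2(R_n)\le\delta\lambda^{2n},\qquad \H^2(R_0\cap\{z>z_n\})\le\delta\lambda^{2n}.
\]
We also require that $w_0$ coincide with $\ell_*$ in $V$, as a current.
\end{definition}

In the next two statements $\gamma$ is adapted, $X$ has genus at most $g$, $f$ is a minimizer, and $E=f(X)$. We measure the excess of $E$ over $B$ by
\[
e_n=\lambda^{-2n}\left(\H^2(E\cap\{z>h_n\})-\H^2(B\cap\{z>h_n\})\right).
\]
We take a small absolute constant $\kappa>0$, and then fix $\delta\le\kappa^2$. The constants $C$ below do not depend on $\kappa$, $\delta$, $N$ or $g$. By \eqref{eq:lower}, applied to $E\cup R_n$,
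\begin{equation}\label{eq:junk}
e_n\le\kappa\quad\Longrightarrow\quad\H^2\big(\{z>h_n\}\cap(E\cup R_n)\setminus V\big)\le2\kappa\lambda^{2n}.
\end{equation}

\begin{lemma}\label{le:step}
If $e_n\le\kappa$, then $e_{n+1}\le\kappa$.
\end{lemma}

\begin{proof}
Put $\widehat E=E\cup R_n$. We shall cut $\widehat E$ by a horizontal plane and replace the upper part by $B$.

\emph{Step 1: the cut.} By \eqref{eq:junk} and Eilenberg's inequality, there is $h\in(z_n+\lambda^n/2,\,z_n+3\lambda^n/4)$ such that the plane $\Pi=\{z=h\}$ meets $\widehat E\setminus V$ in a set of length at most $C\kappa\lambda^n$. The set $B\cap\Pi$ consists of the boundaries of two squares. Let $A$ be its closed $\delta^2\lambda^n$-neighborhood in $\Pi$ for the maximum norm. Thus $A$ consists of two annuli, and its interior contains $V\cap\Pi$.

Apply Lemma~\ref{le:rect} to the part of $\widehat E\cap\Pi$ outside the interior of $A$, and let $S$ be the union of $A$ and the rectangles. Then $\widehat E\cap\Pi$ lies in the interior of $S$ relative to $\Pi$, and
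\begin{equation}\label{eq:S}
\H^2(S)\le C\kappa^2\lambda^{2n}.
\end{equation}
The rectangles are disjoint and have diameter at most $C\kappa\lambda^n$. So each of them either misses $A$, or meets it in a possibly degenerate rectangle or L-shaped set, which is contractible. Writing $F^+=F\cap\{z\ge h\}$ and $F^-=F\cap\{z\le h\}$ for any set $F$, we conclude that
\begin{equation}\label{eq:type}
S\cup B^+\text{ deformation retracts onto the union of $B^+$ and a finite set.}
\end{equation}
Put $Y=T_n^+\cup T_{n+1}=\rho_{n+2}(B^+)$. Let $S'$ be $S$ together with finitely many segments in $\Pi$, chosen so that the polyhedron $Z=S'\cup Y$ is connected.

\emph{Step 2: a map to $Y$.} Let $K=\widehat E^+\cup S\cup B^+$. We claim that $\rho_{n+2}|_{B^+}$ extends to a continuous map $\Phi:K\to Y$.

Let $P'$ be the union of the simplices of $\T$ contained in the ball of center $p$ and radius $\lambda^{n+5}$, and let $P=O\cup P'$. A $3$-simplex not in $P$ has diameter at least $C^{-1}\lambda^n$ and misses $B\cup V$. By \eqref{eq:junk} and \eqref{eq:S}, Lemma~\ref{le:FF} gives a map $\pi$ on $K\setminus\{p\}$. It takes values in $J\cap(P\cup\T^1)$, where $J$ is the union of the closed simplices which meet $\{z\ge h\}$.

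If $x\in J\cap O$, then $r(x)$ has height greater than $h_n$. Otherwise $r(x)$ would lie in $T_j\cup D_j$ for some $j\le n$, at least $\lambda^j/12$ below $\Pi$. But $T_j\cup D_j$ is within $5\lambda^j$ of $p$, so by \eqref{eq:fine} the simplices of $\T_0$ containing $r(x)$ have diameter at most $\lambda^j/20$, and none of them would meet $\{z\ge h\}$.

We can therefore define $\Theta:J\cap O\to Y$ by applying $r$, then pushing the points below $\Pi$ up along the vertical walls of $T_n$ to $\Pi$, and then applying $\rho_{n+2}$. This map is constant on $O\cap P'$, because $r(O\cap P')\subset B_{n+4}$. We extend it by that constant to $P'\cup\{p\}$. Since $Y$ is path connected, we can extend it further to the remaining vertices and edges of $J$. The map $\Phi=\Theta\circ\pi$, which is constant near $p$, proves the claim.

\emph{Step 3: a map which fixes the lower part.} Consider the map $S\cup B^+\to Z$ which is the identity on $S$ and $\rho_{n+2}$ on $B^+$. By \eqref{eq:type}, it is homotopic in $Z$ to the restriction of $\Phi$. Borsuk's homotopy extension theorem, which applies since $Z$ is a polyhedron, shows that it extends to a continuous map $\Psi_0:K\to Z$.

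We replace $\Psi_0$ by the uniformly close Lipschitz map
\[
\Psi=r_Z\circ\big(\theta\,{\rm id}+(1-\theta)\Psi_1\big).
\]
Here $r_Z$ is a Lipschitz retraction of a neighborhood of $Z$ onto $Z$, $\Psi_1$ is a Lipschitz approximation of $\Psi_0$, and $\theta$ is a Lipschitz cutoff function, equal to $1$ near $S\cup Y$ and supported very close to this set. Then $\Psi$ is the identity on $S\cup Y$. For $x\in\widehat E^+$ close to $\Pi$, the vertical projection of $x$ lies in $S$, so $|\Psi(x)-x|\le{\rm const}\cdot\dist(x,\Pi)$. Hence $\Psi$, extended by the identity on $\widehat E^-$, is a Lipschitz map
\[
\Psi:\widehat E\to W\cup T_{n+1},\qquad\text{where }W=\widehat E^-\cup S'\cup T_n^+ .
\]

\emph{Step 4: the loop $c_{n+1}$ is null-homotopic in $W$.} Let $G=\pi_1(W,q_{n+1})$, let $x\in G$ be the class of $c_{n+1}$, and let $y$ be the class of $m_{n+1}$. Near $T_{n+1}$ the set $W$ is a polyhedron, and $W\cap T_{n+1}=c_{n+1}$. By van Kampen's theorem,
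\[
\pi_1(W\cup T_{n+1},q_{n+1})=G*\langle y\rangle .
\]
In $\widehat E$, the loop $\gamma$ is freely homotopic to $w\tau_{n+1}$, where $w=a_n^{-1}w_n\ell_na_n$. The loop $w$ lies in $W$. It is fixed by $\Psi$, as are $\ell_{n+1}$ and $a_{n+1}$. Moreover $\Psi\circ\tau_{n+2}\simeq c_{n+2}^M$ in $Z$, because $\Psi$ is close to $\rho_{n+2}$ on $B^+$. So $\Psi\circ\gamma$ represents the conjugacy class of
\begin{equation}\label{eq:word}
w\;u(x,y)\,[x,y]^M .
\end{equation}
Since $\Psi\circ\gamma=(\Psi\circ f)\circ\beta$, this element is a product of $g$ commutators. If $x\ne1$, Lemma~\ref{le:chi} would give $4g\ge(M-2)-2=4g+1$. Hence $x=1$.

\emph{Step 5: comparison.} Now \eqref{eq:word} says that $\Psi\circ\gamma$ is freely homotopic to $w$ in $W\cup T_{n+1}$. By \eqref{eq:cheap}, $\gamma$ is also freely homotopic to $w$ in the union of $W\cup B^+\cup R_n$ and a set of arbitrarily small measure. We apply \eqref{eq:compare} with $f'=\Psi\circ f$, and subtract $\H^2(E^-)$ from both sides. With \eqref{eq:S}, we get
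\[
\H^2(E\cap\{z>h\})\le\H^2(B\cap\{z>h\})+C\kappa^2\lambda^{2n}.
\]
On the other hand, \eqref{eq:lower} for $\widehat E$ gives
\[
\H^2(E\cap\{h<z\le h_{n+1}\})\ge\H^2(B\cap\{h<z\le h_{n+1}\})-C\delta\lambda^{2n}.
\]
Subtracting, we obtain $e_{n+1}\le C\kappa^2\le\kappa$.
\end{proof}

\begin{proposition}\label{prop:main}
We have $\H^2(E\cap\{z\ge-1\})>\H^2(B)+3\delta$.
\end{proposition}

\begin{proof}
Suppose not. Lemma~\ref{le:box}, applied to $E\cup R_0$ and to the boxes below $h_0$, gives
\[
\H^2(E\cap\{-1\le z\le h_0\})\ge\H^2(B\cap\{z\le h_0\})-C\delta .
\]
Hence $e_0\le C\delta\le\kappa$, and by Lemma~\ref{le:step}, $e_n\le\kappa$ for all $n$.

Let $K=(E\cup R_0)\cap\{z\ge\frac12\}$, and let $\Delta\not\subset O$ be a $3$-simplex. Let $n$ be the largest integer such that $\Delta\subset\{z>h_n\}$, or $n=0$ if there is none. Then $\diam\Delta\ge C^{-1}\lambda^n$, while $\H^2(K\cap\Delta)\le3\kappa\lambda^{2n}$ by \eqref{eq:junk} and Definition~\ref{def:adapted}. So Lemma~\ref{le:FF} applies with $P=O$. Setting $\pi(p)=p$, we obtain a continuous map $\pi:K\to O\cup\T^1\cup\{p\}$.

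Consider the quotient space $\widehat B=B/(D_0\cup T_0)=B_1/c_1$. We define a map $\Theta:O\cup\T^1\cup\{p\}\to\widehat B$ as follows. On $O$ it is $r$ followed by the quotient map, and $\Theta(p)=p$. On the simplices which meet $\{z\le\frac12\}$ it takes the value $[c_1]$, the collapsed point; this is consistent by \eqref{eq:fine}. Each remaining vertex is sent to the class of a nearest point of $B$, and each remaining edge to a path. The sets $B_j$ are path connected and form a basis of neighborhoods of $p$ in $B$, so we can choose these paths in such a way that $\Theta$ is continuous at $p$.

The map $\Theta\circ\pi$ is constant on $K\cap\{z=\frac12\}$, and we extend it by this constant to $E\cup R_0$. It sends $w_0\tau_0$ to the image of $\tau_1$ in $\widehat B$, up to constant pieces. But $w_0\tau_0$ is null-homologous in $E\cup R_0$. Since $c_1$ is a neighborhood deformation retract in $B_1$, the sequence
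\[
H_1(c_1)\to H_1(B_1)\to H_1(\widehat B)
\]
is exact. Thus $\tau_1c_1^e$ is null-homologous in $B_1$ for some $e$, which contradicts Lemma~\ref{le:nontrivial}.
\end{proof}

It remains to find an adapted curve which is embedded and unknotted. We use the following standard fact. A generic homotopy between two smooth links in a $3$-manifold is an isotopy, except for finitely many crossing changes. Pulling these back to the initial time, we see that the first link can be made isotopic to the second by \emph{finger moves} along finitely many disjoint arcs. A finger move pushes a short piece of the link across a thin band which follows the arc. Once the arcs are fixed, the bands can be taken as thin as we like, and so of arbitrarily small area.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\mathcal M=(\R^3\setminus\{p\})/\sigma\cong S^2\times S^1$, with some Riemannian metric. Let $\Omega=\{z<\frac65\}$, so that $\Omega/\sigma\subset\mathcal M$ is an open solid torus. The paths $\ell_0a_0$ and $a_0$ project to two closed curves in $\Omega/\sigma$, each homotopic to the image of a ray from $p$. By smoothing and general position, they are joined to the two components of a smooth link by a Lipschitz homotopy whose tracks and area are smaller than a given $\varepsilon>0$.

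After finger moves inside $\Omega/\sigma$, this link is isotopic to the image of two rays in $\Omega$. Hence it is isotopic in $\mathcal M$ to the image of two opposite rays. The resulting diffeomorphism of $\mathcal M$ lifts to a diffeomorphism $H_1$ of $\R^3\setminus\{p\}$ which commutes with $\sigma$. The derivatives of $H_1$ and $H_1^{-1}$ are bounded, so with $H_1(p)=p$ we get a biLipschitz homeomorphism of $\R^3$. It maps a line through $p$ onto the union of $\{p\}$ and the lift of the link.

The lift is made of pieces of level $j\in\mathbb Z$, which follow $\sigma^j(\ell_0a_0)$ and $\sigma^j(a_0)$ and carry their fingers. We keep $p$ and the pieces of level $j\ge0$. We join the two free ends by a smooth arc in general position, which follows $\ell_*$ up to a homotopy with tracks and area at most $C\varepsilon$. This gives a Jordan curve $\Gamma'$, and $H_1^{-1}(\Gamma')$ is a smooth knot.

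Finitely many further finger moves turn this knot into $H_2(S^1)$, where $H_2$ is a compactly supported diffeomorphism of $\R^3$. We may assume that the images under $H_1$ of their arcs lie in $\Omega$. Indeed, $\Gamma'$ lies in a closed circular cone with vertex $p$ contained in $\Omega\cup\{p\}$. Arcs in general position miss the closed upward vertical ray from $p$, so they can be pushed into $\Omega$ by an isotopy which fixes that cone. We put $H=H_1\circ H_2$, $\gamma=H|_{S^1}$ and $\Gamma=\gamma(S^1)$.

Let us check that $\gamma$ is adapted. The arcs of the fingers are compact subsets of $\Omega$. So there is $j_0\ge1$, independent of the widths of the bands, such that the periodic bands of level $j<n-j_0$ lie in $\{z<z_n\}$. Similarly, there is $n_0$, independent of the widths of the further bands, such that for $n>n_0$ these lie in $\{z<z_n\}$ and are not based on pieces of level $j\ge n-j_0$. Given $n$, we perform three homotopies:
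\begin{itemize}
\item if $n\le n_0$, we undo the further finger moves;
\item we undo the periodic finger moves of level $j\ge n-j_0$;
\item we push the pieces of level $j\ge n-1$ onto $\ell_ja_j$ and $a_j$, and if $n\le1$ we push the closing arc onto $\ell_*$.
\end{itemize}
These homotopies are Lipschitz by self-similarity. Up to a reparametrization, they lead to a loop $w_n\tau_n$ with $w_n\subset\{z\le z_n\}$ and $w_0=\ell_*$. Let $R_n$ be the union of their images. Then $R_0\cap\{z>z_n\}\subset R_n$. The third homotopy contributes at most $C\varepsilon\lambda^{2n}$ to $\H^2(R_n)$. We choose first $\varepsilon$, then the widths of the periodic bands, and then the widths of the further bands, so that $\H^2(R_n)\le\delta\lambda^{2n}$ for all $n$. Thus $\gamma$ is adapted.

The loops $\ell_*$ and $c_0$ are null-homotopic in $D_0$. By \eqref{eq:cheap}, $\gamma$ is null-homotopic in a set of measure at most $\H^2(B)+2\delta$. By \eqref{eq:compare}, with $f'$ constant, a minimizer would satisfy $\H^2(f(X))\le\H^2(B)+2\delta$. This contradicts Proposition~\ref{prop:main}.
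\end{proof}

\section{Nonexistence of minimizers II}

To treat all topological types at once, we use one copy of $B$ for each $g$ and join the copies by very thin double strands. The next lemma isolates the copies from each other. Its proof is the usual differential inequality behind lower density bounds.

\begin{lemma}\label{le:slab}
There is an absolute constant $\kappa_1>0$ such that the following holds. Let $f$ be a minimizer for any $X$ and $\gamma$, and let $E=f(X)$. Let $\zeta$ be affine with $|\nabla\zeta|=1$, and let $s>0$. Suppose that $\gamma$ is freely homotopic, in a compact set $R$, to a loop $wbvb^{-1}$, where $w\subset\{\zeta\le0\}$ and $v\subset\{\zeta\ge s\}$ are loops and $b$ is a segment. Suppose also that $v$ is null-homotopic in a compact set $R'$. If
\[
\H^2(E\cap\{\zeta>0\})+\H^2(R)\le\kappa_1s^2,
\]
then $\H^2(E\cap\{\zeta\ge s\})\le\H^2(R')+2\H^2(R)$.
\end{lemma}

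\begin{proof}
Put $\widehat E=E\cup R$ and $L(t)=\H^1(\widehat E\cap\{\zeta=t\})$. Let $0<t<s$ and $L>L(t)$. Cover the slice by rectangles as in Lemma~\ref{le:rect}, and join them by polygonal arcs to form a contractible planar polyhedron $Z$. There is a Lipschitz retraction of the plane onto $Z$.

Let $\Psi$ be the identity on $\widehat E\cap\{\zeta\le t\}$. On the rest of $\widehat E$, let it be the orthogonal projection to the plane followed by this retraction. The slice is interior to $Z$, so $\Psi$ is Lipschitz. Since $Z$ is contractible, $\Psi\circ\gamma$ is freely homotopic to $w$ in $(\widehat E\cap\{\zeta\le t\})\cup Z$. Also $\gamma$ is freely homotopic to $w$ in $R\cup R'$. We apply \eqref{eq:compare} and let $L$ decrease to $L(t)$, to get
\[
\H^2(E\cap\{\zeta>t\})\le\H^2(R)+\H^2(R')+CL(t)^2 .
\]
So the nonincreasing function
\[
\mu(t)=\H^2(\widehat E\cap\{\zeta>t\})-\H^2(R')-2\H^2(R)
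\]
satisfies $\mu\le CL(t)^2$. By Eilenberg's inequality, $L(t)\le-C\mu'(t)$ almost everywhere. Thus $\sqrt\mu$ decreases at a rate at least $C^{-1}$ as long as $\mu>0$. Since $\mu(0)\le\kappa_1s^2$, we have $\mu(t)\le0$ for some $t<s$, provided that $\kappa_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We now write $x=(x_1,x_2,x_3)$. For $j\ge1$, put
\[
t_j=2^{-j},\qquad y_j=(t_j,t_j^2,0),\qquad \xi_j(x)=2t_jx_1-t_j^2-x_2 .
\]
Let $U_j$ be the closed ball of center $y_j$ and radius $10^{-3}t_j^2$, and let $\Sigma$ be the closed convex hull of these balls. For $i\ne j$ we have $\xi_j(y_i)=-(t_i-t_j)^2$ and $|t_i-t_j|\ge\frac12\max(t_i,t_j)$. It follows that the convex function $\xi_j+\frac14t_j|x_1-t_j|$ is negative on $U_i$. On $U_j$ it is at most $2\cdot10^{-3}t_j^2$. Hence
\begin{equation}\label{eq:hull}
\xi_j<0\text{ on }U_i\text{ for }i\neq j,\qquad \Sigma\cap\{\xi_j>0\}\subset\{x_1\le4t_j/3\}.
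\end{equation}

We call the polygon $y_1y_2y_3\cdots$, which ends at $0$, the \emph{trunk}. The $j$-th \emph{stalk} is the segment of length $s_j=10^{-4}t_j^2$ which starts at $y_j$ in the direction of $\nabla\xi_j$. We place a similar copy of $B$, of ratio $r_j$, with the point $q_0$ at the end of this stalk and with its $z$-axis in the direction of $\nabla\xi_j$. Let $\omega_j$ be the corresponding copy of $\ell_*\tau_0$, constructed with $g=j$.

We take $r_{j+1}\le r_j/2$, with $r_j/s_j$ smaller than a small absolute constant, and with $r_j$ so small that $\omega_j$ has length at most $2^{-j}$. Let $\omega$ be the loop which starts at $y_1$ and follows the trunk to $0$, making at each $y_j$ an excursion up the stalk, around $\omega_j$ and down again, and which then returns along the trunk.

The loop $\omega$ has finite length. It passes exactly once through $0$ and through each copy of $p$. Away from these points it is a locally finite succession of segments, which lie in the interior of $\Sigma$. We move the successive vertices slightly, into general position, and obtain an injective Lipschitz loop $\gamma$ in $\Sigma$. The linear homotopy from $\gamma$ to $\omega$ is Lipschitz. Over each segment, its tracks and its area are as small as we please. We can therefore arrange the following two properties.
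\begin{itemize}
\item[(a)] In the coordinates in which the $j$-th copy is $B$, the loop $\gamma$ is adapted. To define $R_n$, we use the homotopy over $\tau_{n-1}$ when $n\ge2$, and over $\omega_j$ and the $j$-th stalk when $n\le1$.
\item[(b)] Let $R^j$ be the union of $\gamma(S^1)$ and the image of the homotopy over the part of $\omega$ which runs along the trunk from $y_{j-1}$ to $0$ and back, with its excursions of index $i\ge j$. For $j=1$ we use all of $\omega$. Then $\H^2(R^j)\le\delta r_j^2$. The rest of $\gamma$, and the tracks at its ends, lie in $\{\xi_j<0\}\cap\{x_1>5t_j/3\}$.
\end{itemize}
By \eqref{eq:cheap}, $\omega_i$ is null-homotopic in a compact set of measure at most $(\H^2(B)+\delta)r_i^2$. These sets shrink to $0$, and we can concatenate the null-homotopies for $i\ge j$. The result is Lipschitz if the $r_i$ decrease fast enough, which we assume, and its image has measure at most $Cr_j^2$.

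Suppose that $f$ is a minimizer for some $X$, and put $E=f(X)$. Composing $f$ with the nearest point projection onto $\Sigma$, we may assume that $E\subset\Sigma$. We claim that
\begin{equation}\label{eq:tail}
\H^2(E\cap\{x_1\le4t_j/3\})\le Cr_j^2\qquad\text{for all }j\ge1 .
\end{equation}
For $j=1$, \eqref{eq:compare} with $f'$ constant gives $\H^2(E)\le Cr_1^2$. For $j\ge2$ we apply Lemma~\ref{le:slab} with $\zeta=5t_j/3-x_1$, $s=t_j/3$ and $R=R^j$. The segment $b$ is the part of the trunk which crosses this slab. The smallness hypothesis follows from \eqref{eq:tail} for $j-1$ and from the choice of $r_{j-1}$. The bound in the conclusion is $\H^2(R')+2\H^2(R^j)\le Cr_j^2$, with a constant which does not depend on the previous step. This proves \eqref{eq:tail}.

Now fix $j$ at least equal to the genus of $X$. By \eqref{eq:hull} and \eqref{eq:tail}, we have $\H^2(E\cap\{\xi_j>0\})\le Cr_j^2$. We apply Lemma~\ref{le:slab} once more, with $\zeta=\xi_j/|\nabla\xi_j|$, $s=s_j-r_j$ and $R=R^j$. This time $b$ is a part of the $j$-th stalk, and $v$ consists of $\omega_j$ and the remaining part of the stalk. In the coordinates in which the $j$-th copy is $B$, the conclusion reads
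\[
\H^2(E\cap\{z\ge-1\})\le\H^2(B)+3\delta .
\]
In view of (a), this contradicts Proposition~\ref{prop:main}.
\end{proof}

\section{Sliding minimizers and singular minimizers}\label{se:last}

\begin{corollary}
Let $H$ be as in Theorem~\ref{thm:A}, let $D\subset\R^3$ be the flat closed unit disk, and put $E_0=H(D)$ and $\Gamma=H(\partial D)$. Then Plateau's problem with sliding boundary $\Gamma$ and initial set $E_0$ has no solution, whether or not $\varphi_1$ is required to be Lipschitz.
\end{corollary}

\begin{proof}
If $f$ belongs to $\mathscr C(D,\gamma)$ or $\mathscr L(D,\gamma)$, then $\varphi_t=(1-t)\,{\rm id}+t\,f\circ H^{-1}$ is a sliding deformation of $E_0$ of the corresponding regularity, and $\varphi_1(E_0)=f(D)$. Conversely, let $\{\varphi_t\}$ be a sliding deformation. Then $\varphi_1\circ\gamma$ has degree one in $\Gamma$. So $\varphi_1(E_0)\supset\Gamma$, and $\varphi_1\circ\gamma$ is homotopic to $\gamma$ in $\Gamma$. When $\varphi_1$ is Lipschitz the homotopy can be taken Lipschitz, because $\Gamma$ is biLipschitz equivalent to a circle. Adding this homotopy as a collar to $\varphi_1\circ H|_D$, we get an element of our class whose image is $\varphi_1(E_0)$. The two problems thus have the same competing sets, and Theorem~\ref{thm:A} applies.
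\end{proof}

Let us finally compare with the homological problems. For the curves above, there is a compact set of least measure among those which contain the curve and annihilate its \v Cech homology; see \cite{Fang:2013}. In \cite{Fang:2015}, regularity is used to show that such \v Cech minimizers also solve the problem for singular homology, when the boundary is a $C^1$ surface. For rectifiable curves this last step fails, as Fleming's example already suggests.

\begin{corollary}
Let $\Gamma$ be the curve of Theorem~\ref{thm:B}. Among the compact sets $E\supset\Gamma$ for which $H_1(\Gamma;\mathbb Z)\to H_1(E;\mathbb Z)$ is zero in singular homology, there is none of least $\H^2$ measure.
\end{corollary}

\begin{proof}
Suppose that $E$ is such a set of least measure. Then $\gamma$ is a product of commutators in $\pi_1(E)$. So there are a compact orientable surface $X$ with one boundary component and a map $f\in\mathscr C(X,\gamma)$ with $f(X)\subset E$. The image of every element of $\mathscr C(X,\gamma)$ competes with $E$. Hence $f$ is a minimizer, which contradicts Theorem~\ref{thm:B}.
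\end{proof}

\begin{thebibliography}{99}

\bibitem{Cannon} J.~W. Cannon, \emph{The recognition problem: what is a topological manifold?}, Bull. Amer. Math. Soc. \textbf{84} (1978), 832--866.

\bibitem{David:2012} G.~David, \emph{Should we solve Plateau's problem again?}, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton University Press, 2014; arXiv:1207.4638.

\bibitem{David:2018} G.~David, \emph{Sliding almost minimal sets and the Plateau problem}, arXiv:1812.02039.

\bibitem{David:2019} G.~David, \emph{Local regularity properties of almost- and quasiminimal sets with a sliding boundary condition}, Ast\'erisque \textbf{411} (2019).

\bibitem{DL} G.~David and C.~Labourie, \emph{An existence theorem for sliding minimal sets}, arXiv:2510.01905.

\bibitem{DGM} C.~De Lellis, F.~Ghiraldin and F.~Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 2219--2240.

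\bibitem{Douglas} J.~Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. \textbf{33} (1931), 263--321.

\bibitem{Fang:2013} Y.~Fang, \emph{Existence of minimizers for the Reifenberg Plateau problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 817--844.

\bibitem{Fang:2015} Y.~Fang, \emph{H\"older regularity at the boundary of two-dimensional sliding almost minimal sets}, arXiv:1504.03861.

\bibitem{Fang:2016} Y.~Fang, \emph{Local $C^{1,\beta}$-regularity at the boundary of two dimensional sliding almost minimal sets in $\R^3$}, arXiv:1611.01343.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FF} H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{Fleming} W.~H. Fleming, \emph{An example in the problem of least area}, Proc. Amer. Math. Soc. \textbf{7} (1956), 1063--1074.

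\bibitem{Labourie} C.~Labourie, \emph{Weak limits of quasiminimizing sequences}, arXiv:2002.08876.

\bibitem{LS} A.~Lytchak and S.~Stadler, \emph{Existence of least-area discs}, arXiv:2609.15507.

\bibitem{Rado} T.~Rad\'o, \emph{On Plateau's problem}, Ann. of Math. (2) \textbf{31} (1930), 457--469.

\bibitem{Rolli} P.~Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\end{thebibliography}
\end{document}
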